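\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,tcolorbox,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Min}{M_{\textnormal{in}}}
\DeclareMathOperator{\poly}{poly}

\newtcolorbox{graybox}{colback=black!10,boxrule=0pt,arc=0pt}
\newtcolorbox{whitebox}{colback=white,colframe=black,boxrule=1pt,arc=0pt}

\title{Robust Communication Complexity of Matching:\\ A Short Proof of the 5/6 Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{robust communication} model, a fair coin decides for each edge of an $n$-vertex graph whether it goes to Alice or to Bob. After one message from Alice, Bob must output a large matching. Azarmehr and Behnezhad [ICALP'23] proved that a protocol of Bernstein [ICALP'20], built on \emph{edge-degree constrained subgraphs} (EDCS), finds an (almost) $5/6$-approximation in general graphs with $O(n\log n)$ words. Their analysis takes the $2/3$-approximation theorem for EDCS as given, applies it repeatedly to build a fractional matching, reweights that matching at random, and rounds it using the blossom inequalities.

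\smallskip
We give a short proof of the same theorem from first principles. Its core is one double count against a vertex cover of a random bipartite subgraph, together with one variance computation. It uses no fractional matchings and no earlier result on EDCS. The only theorems we import are K\"onig's theorem and McDiarmid's inequality.
\end{abstract}

\section{Introduction}

A \emph{matching} of a graph $G=(V,E)$ on $n$ vertices is a set of edges no two of which share an endpoint. Suppose that $E$ is split between Alice and Bob, and that Bob must find a large matching of $G$ after hearing one message of $n\poly\log n$ bits from Alice. If an adversary chooses the split, the best possible approximation ratio is $2/3$. Goel, Kapralov, and Khanna \cite{GKK12} proved this for bipartite graphs. Assadi and Bernstein \cite{AB19} (almost) attained the same ratio in general graphs using the \emph{edge-degree constrained subgraph} (EDCS) of Bernstein and Stein \cite{BS15,BS16}.

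This paper concerns the \emph{robust} model of Chakrabarti, Cormode, and McGregor \cite{CCM08}, where the graph is arbitrary but the split is random. Here Assadi and Behnezhad went slightly beyond $2/3$ for general graphs \cite{AB21a} and reached $.716$ for bipartite graphs \cite{AB21b}. Azarmehr and Behnezhad \cite{AzB23} then showed that the protocol derived from Bernstein's random-order streaming algorithm \cite{Ber20} does much better. We give a simpler proof of their main theorem.

\begin{graybox}
\begin{theorem}[\cite{AzB23}]\label{thm:main}
Let $0<\eps<1$. In the two-party robust model, Bernstein's protocol sends $O(n\log n\cdot\poly(1/\eps))$ words and, with high probability, outputs a matching of size at least $(1-\eps)\frac56$ times the maximum, in any graph.
\end{theorem}
\end{graybox}

The proof in \cite{AzB23} constructs a fractional matching in three stages. It controls the load of each vertex by a Chernoff bound, verifies the blossom inequalities, and finishes with a concentration inequality for self-bounding functions. It also relies on two lemmas of \cite{Ber20}, one for the message length and one for the ratio $2/3$. The second of these rests in turn on the $2/3$ theorem for EDCS in general graphs.

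Our proof needs none of these ingredients. The approximation ratio comes from a single lemma (Lemma~\ref{lem:core}), which yields the $2/3$ bound as the special case $p=0$. The message length comes from a union bound, and we may take $\poly(1/\eps)=\eps^{-3}$. The same argument handles $k$ parties.

\begin{graybox}
\begin{theorem}[cf.\ \cite{AzB23}]\label{thm:multi}
Let $0<\eps<1$ and $k\ge2$. In the $k$-party robust model, Bernstein's protocol can be run with messages of $O(k\eps^{-3}n\log n)$ words so that, with high probability, its approximation ratio is at least $(1-\eps)\left(\frac23+\frac1{3k}\right)$.
\end{theorem}
\end{graybox}

The $k$-party bound in \cite{AzB23} is stated without the factor $k$. This factor is absorbed by $\poly(1/\eps)$ when $k\le 1/\eps$. For larger $k$ the stated ratio is below $2/3$, which is the range treated by the streaming algorithm of \cite{Ber20}. It is also shown in \cite{AzB23} that both ratios are tight for this protocol; we do not reprove that.

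Several later papers study related questions. Hashemi and Wrzos-Kaminska \cite{HW24} extended both ratios to weighted graphs. Cipriani Huete, Diddapur, Dvo\v{r}\'ak, and Konrad \cite{CDDK25} showed that a simpler protocol achieves $3/4$ in expectation. A recent preprint of Farhadi, Hajiaghayi, and Mahdavi \cite{FHM26} gives a $(1-\eps)$-approximation in random-order streams, and hence in the robust model, with $O_\eps(n\log^{C_\eps}n)$ bits. That result uses a different and considerably more involved algorithm. It does not analyze Bernstein's protocol, and its stated space bound does not give the message length of Theorem~\ref{thm:main}.

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it. From a small sample of her edges, Alice builds a graph $H$ whose degrees satisfy $d(u)+d(v)\le\beta$ on every edge of $H$. Bob learns $H$, and he also learns every unsampled edge for which $d(u)+d(v)$ is noticeably below $\beta$. Fix a maximum matching $M$, and let $B$ be the part of $M$ that Bob holds from the start. Following \cite{AzB23}, we commit to $B$ and look for a matching of size $\frac23|M\setminus B|$ on the other vertices. This gives $\frac12+\frac23\cdot\frac12=\frac56$.

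The vertices covered by $B$ form a random set. Deleting them should therefore shrink all degrees of $H$ by the same factor. Two further random steps should do likewise: deleting the vertices outside $M$ at the same rate, and splitting the survivors into two sides so that every edge of $M\setminus B$ crosses. Pretend for now that the resulting bipartite graph $H'$ has degrees exactly $r\cdot d(v)$ for some $r>0$.

Let $C$ be a minimum vertex cover of $H'$ together with the edges of $M\setminus B$ that Bob learns. By K\"onig's theorem, Bob can add $|C|$ edges to $B$. Let $N$ be the set of edges of $M\setminus B$ that $C$ misses, and let $S$ be the set of their endpoints. Bob did not learn these edges, so they have $d(u)+d(v)\gtrsim\beta$. Every edge of $H'$ at a vertex $u\in S$ ends at some $w\in C$, and it satisfies $d(u)\le\beta-d(w)$. Summing over these edges and cancelling $r$ gives
\[
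\frac{\beta^2}{2}|N|\ \lesssim\ \sum_{u\in S}d(u)^2\ \le\ \sum_{w\in C}d(w)\bigl(\beta-d(w)\bigr)\ \le\ \frac{\beta^2}{4}|C|.
\]
So $|C|\gtrsim2|N|$. Since also $|C|+|N|\ge|M\setminus B|$, we get $|C|\gtrsim\frac23|M\setminus B|$.

In reality the degrees of $H'$ fluctuate. However, the count above is \emph{linear} in these degrees and involves only $O(|M|)$ vertices. It is therefore enough to bound the total squared fluctuation, which is a variance computation. We never need $H'$ to be an EDCS, or any individual degree to be close to its mean.

\paragraph{Origins of the ideas.}
The closest earlier argument is the proof of the $2/3$ bound by Assadi and Bernstein \cite{AB19}. The random bipartition along a maximum matching is theirs, and our double count is a variant of their bipartite argument, which builds on \cite{BS15}. They use the Lov\'asz Local Lemma to make the bipartite graph an EDCS. The good behavior of EDCS under vertex sampling was observed by Assadi et al.\ \cite{ABBMS19}. Keeping only those underfull edges that lie in $M$ is an idea from \cite{Ber20}. What we add is to treat Bob's share of $M$ as vertex sampling, to merge it with the bipartition into one experiment, and to arrange the count so that a variance bound suffices.

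\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and we identify a subgraph with its edge set. The maximum size of a matching in $F$ is denoted by $\mu(F)$, and the degree of $v$ in $F$ by $d_F(v)$. An edge takes $O(1)$ words to describe.

\begin{definition}
In the \emph{$k$-party robust model}, every edge of $G$ picks one of $k$ parties uniformly and independently. The parties act in order, each sending one message to the next, and the last one outputs a matching. The cost is the length of the longest message. We call the first party Alice and the last party Bob.
\end{definition}

\subsection*{Background on Matching Theory}

\begin{proposition}[K\"onig's theorem \cite{Kon31}]\label{prp:konig}
A bipartite graph $F$ has a vertex cover of size $\mu(F)$.
\end{proposition}

The following terms come from \cite{Ber20}. They refer to parameters $\beta\ge1$ and $0<\lambda<1$.

\begin{definition}
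A subgraph $H\subseteq G$ has \emph{bounded edge-degree $\beta$} if $d_H(u)+d_H(v)\le\beta$ for all $uv\in H$. An edge $uv\in G\setminus H$ is \emph{underfull} for $H$ if $d_H(u)+d_H(v)<(1-\lambda)\beta$.
\end{definition}

If $H$ has bounded edge-degree $\beta$, then all its degrees are at most $\beta$, and
\begin{equation}\label{eq:sparse}
|H|\le\beta\,\mu(G)\le\beta n/2.
\end{equation}
Indeed, every edge of $H$ meets some edge of a maximum matching of $H$, and each edge of that matching meets at most $\beta$ edges of $H$, itself included.

\subsection*{Concentration Inequalities}

\begin{proposition}[McDiarmid's inequality \cite{McD89}]\label{prp:mcd}
Let $Z$ be a function of at most $m$ independent random bits, and suppose that flipping any one bit changes $Z$ by at most $1$. Then $\Pr(Z\le\E[Z]-t)\le\exp(-2t^2/m)$ for all $t>0$.
\end{proposition}

\section{A Short Analysis of Bernstein's Protocol}\label{sec:analysis}

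We describe the protocol for $k$ parties; for Theorem~\ref{thm:main}, take $k=2$. Fix $0<\eps<1$ and any parameters
\[
0<\lambda\le\eps,\qquad \beta\ge\max\{\eps^{-2},\,2/\lambda\}.
\]
Our default choice is $\lambda=\eps$ and $\beta=2\eps^{-2}$. The values $\lambda=\eps/384$ and $\beta=50\lambda^{-4}$ of \cite{AzB23} are also allowed. Put $\tau=\eps^{-2}\ln n$.

\begin{whitebox}
\textbf{Protocol 1:} Bernstein's protocol in the robust model.
\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
\item Alice puts each of her edges into a sample $E_s$, independently with probability $\eps$.
\item From $E_s$ alone, she chooses $H\subseteq E_s$ with bounded edge-degree $\beta$ so that, with high probability, few edges are underfull for $H$ (see Claim~\ref{cl:few}). Let $U$ denote the set of underfull edges in $E\setminus E_s$.
\item Each party other than Bob passes on $H$, all other edges it has received, and its own edges of $U$. If it owns at most $2n\tau$ edges, it passes on all of them.
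\item Bob outputs a maximum matching among the edges he owns or has received.
\end{enumerate}
\end{whitebox}

Up to a rescaling of $\eps$, this is the protocol of \cite{AzB23}. As in that paper, the provision for small inputs in step 3 serves only for the high probability bound. Our analysis of the approximation ratio holds for \emph{every} rule that chooses a subgraph of bounded edge-degree $\beta$ from $E_s$, including the streaming rule of \cite{Ber20}.

We first check that step 2 can be carried out. This is known from \cite[Lemma 4.1]{Ber20}. The short proof below combines the standard potential function for EDCS \cite{BS16,ABBMS19} with a union bound in the style of the filtering technique \cite{LMSV11}.

\begin{claim}\label{cl:few}
Alice can choose $H$ so that $|U|\le K:=2k\beta n\ln(n)/\eps$ with probability at least $1-n^{-2}$.
\end{claim}

\begin{proof}
Let $H\subseteq E_s$ maximize $\Phi(H)=(2\beta-2)|H|-\sum_v d_H(v)^2$. Take $uv\in E_s$ and put $s=d_H(u)+d_H(v)$. If $uv\in H$, deleting it changes $\Phi$ by $2(s-\beta)$, so $s\le\beta$. If $uv\notin H$, inserting it changes $\Phi$ by $2(\beta-2-s)$, so $s\ge\beta-2\ge(1-\lambda)\beta$. Thus $H$ has bounded edge-degree $\beta$, and $E_s$ contains no edge that is underfull for $H$.

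Call a subgraph of $G$ \emph{bad} if it has bounded edge-degree $\beta$ and more than $K$ edges of $G$ are underfull for it. By \eqref{eq:sparse}, there are at most $(n^2)^{\beta n/2}=n^{\beta n}$ bad subgraphs. The sample $E_s$ contains each edge of $G$ independently with probability $\eps/k$. It therefore avoids all underfull edges of a fixed bad subgraph with probability at most $e^{-\eps K/k}=n^{-2\beta n}$. By a union bound, $H$ is bad with probability at most $n^{-\beta n}\le n^{-2}$.
\end{proof}

The next lemma contains the whole analysis of the approximation ratio.

\begin{lemma}\label{lem:core}
Let $H\subseteq G$ have bounded edge-degree $\beta$. Let $M\subseteq G\setminus H$ be a matching, and let $\Min$ be the set of edges of $M$ that are underfull for $H$. Let $B$ contain each edge of $M$ independently with probability $p<1$. Then
\[
\E\bigl[\mu(H\cup\Min\cup B)\bigr]\ \ge\ \left(\frac23+\frac p3\right)|M|-\left(2\lambda+\frac5{\sqrt\beta}\right)\mu(G).
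\]
\end{lemma}

\begin{proof}
Partition $V$ into \emph{blocks}: the two endpoints of each edge of $M$ form a block, and every other vertex forms a block by itself. We generate $B$ along with two disjoint vertex sets $L$ and $R$, treating the blocks independently.

\begin{whitebox}
\begin{itemize}[leftmargin=15pt,itemsep=2pt]
\item With probability $p$, discard the block. If it is an edge of $M$, put that edge in $B$.
\item Otherwise, toss a fair coin to put one fixed vertex of the block in $L$ or in $R$. If the block has a second vertex, put it on the opposite side.
\end{itemize}
\end{whitebox}

Each vertex lands in $L$ with probability $r=(1-p)/2>0$, and in $R$ with the same probability. Let $H'$ be the set of edges of $H$ between $L$ and $R$, and let $F=H'\cup(\Min\setminus B)$. The graph $F$ is bipartite with sides $L$ and $R$, and it touches no endpoint of $B$. Hence
\begin{equation}\label{eq:split}
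\mu(H\cup\Min\cup B)\ge|B|+\mu(F).
\end{equation}
Write $d=d_H$ and $d'=d_{H'}$. For $v\in L\cup R$ let $\delta_v=d'(v)-r\,d(v)$, and put $\Delta=\sum_{v\in L\cup R}\delta_v^2$.

\begin{claim}\label{cl:variance}
$\E[\Delta]\le4r^2\beta\,\mu(G)$.
\end{claim}

\begin{proof}
Condition on $v\in L$. Then $d'(v)$ is the number of $H$-neighbors of $v$ in $R$. None of the $H$-neighbors of $v$ lies in the block of $v$, because $M\cap H=\emptyset$. Every block puts at most one vertex in $R$. So $d'(v)$ is a sum of independent indicators, one for each other block, and its mean is $r\,d(v)$. The variance of such a sum is at most its mean, so $\E[\delta_v^2\mid v\in L]\le r\,d(v)$. The case $v\in R$ is symmetric. Therefore $\E[\Delta]\le\sum_v2r\cdot r\,d(v)=4r^2|H|$, and the claim follows from \eqref{eq:sparse}.
\end{proof}

\begin{claim}\label{cl:count}
For every outcome of the experiment,
\[
3\mu(F)\ \ge\ 2|M\setminus B|-4\lambda\,\mu(G)-\frac4{r\beta}\sqrt{3\mu(G)\Delta}.
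\]
\end{claim}

\begin{proof}
By Proposition~\ref{prp:konig}, $F$ has a vertex cover $C\subseteq L\cup R$ of size $\mu(F)$. Let $N$ be the set of edges of $M\setminus B$ with no endpoint in $C$, and let $S\subseteq L\cup R$ be the set of their endpoints. Each vertex of $C$ covers at most one edge of $M$, so
\begin{equation}\label{eq:N}
|N|\ge|M\setminus B|-|C|.
\end{equation}
No edge $uv\in N$ is underfull, since $C$ covers $\Min\setminus B$. Each such edge therefore satisfies
\begin{equation}\label{eq:full}
d(u)^2+d(v)^2\ge\tfrac12\bigl(d(u)+d(v)\bigr)^2\ge\tfrac12(1-2\lambda)\beta^2.
\end{equation}

Every edge $uw\in H'$ with $u\in S$ has $w\in C$, and it satisfies $d(u)\le\beta-d(w)$. Sum this inequality over all such edges. Each $u\in S$ occurs exactly $d'(u)$ times, each $w\in C$ occurs at most $d'(w)$ times, and $\beta-d(w)\ge0$. Hence
\[
\sum_{u\in S}d'(u)\,d(u)\ \le\ \sum_{w\in C}d'(w)\bigl(\beta-d(w)\bigr).
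\]
Now substitute $d'(v)=r\,d(v)+\delta_v$ and recall that $0\le d(v)\le\beta$. Using \eqref{eq:full} on the left and $d(w)(\beta-d(w))\le\beta^2/4$ on the right, we obtain
\[
\frac{r\beta^2}2(1-2\lambda)|N|\ \le\ \frac{r\beta^2}4|C|+\beta\sum_{v\in S\cup C}|\delta_v|.
\]
Both $|N|$ and $|C|$ are at most $\mu(G)$, so $|S\cup C|\le3\mu(G)$. By Cauchy--Schwarz, the last sum is at most $\sqrt{3\mu(G)\Delta}$. Dividing by $r\beta^2/4$ gives
\[
2|N|\ \le\ |C|+4\lambda\,\mu(G)+\frac4{r\beta}\sqrt{3\mu(G)\Delta}.
\]
Together with \eqref{eq:N} and $|C|=\mu(F)$, this is the claim.
\end{proof}

Since $\E[\sqrt\Delta]\le\sqrt{\E[\Delta]}$, Claim~\ref{cl:variance} gives
\[
\E\left[\frac4{r\beta}\sqrt{3\mu(G)\Delta}\right]\le\frac{4\sqrt{12}}{\sqrt\beta}\,\mu(G)\le\frac{15}{\sqrt\beta}\,\mu(G).
\]
Taking expectations in Claim~\ref{cl:count}, we get $\E[\mu(F)]\ge\frac23(1-p)|M|-(2\lambda+5/\sqrt\beta)\,\mu(G)$. The lemma follows by adding $\E|B|=p|M|$ and applying \eqref{eq:split}.
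\end{proof}

We now apply the lemma to the protocol. Let $\alpha=\frac23+\frac1{3k}$, and fix a maximum matching $M^*$ of $G$ in advance. Let $M=M^*\setminus E_s$ and $\Min=M\cap U$, and let $B$ be the set of edges of $M$ that Bob owns. Bob knows all of $H\cup U\cup B$, so his output has size at least
\[
Z:=\mu(H\cup\Min\cup B).
\]
Condition on $E_s$ and $H$. This fixes $M$ and $\Min$, and $M$ is disjoint from $H\subseteq E_s$. Because $H$ was chosen from $E_s$ alone, the edges of $M$ still belong to Bob independently, each with probability
\[
p=\frac{1/k}{1-\eps/k}\in\left[\frac1k,1\right).
\]
Since $2\lambda+5/\sqrt\beta\le7\eps$, Lemma~\ref{lem:core} yields
\begin{equation}\label{eq:expect}
\E[Z\mid E_s,H]\ge\alpha|M|-7\eps\,\mu(G).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}]
A message contains at most $|H|+|U|+2kn\tau$ edges. By \eqref{eq:sparse} and Claim~\ref{cl:few}, this is $O(k\beta n\log(n)/\eps)$ with probability at least $1-n^{-2}$. The bound holds in the worst case if the parties abort whenever it would be exceeded. For the default parameters it equals $O(k\eps^{-3}n\log n)$.

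Lemma~\ref{lem:whp} below turns \eqref{eq:expect} into a high probability bound. Altogether, with probability at least $1-3n^{-2}$, nobody aborts and the output has size at least $(\alpha-10\eps)\mu(G)\ge(1-15\eps)\alpha\,\mu(G)$. Running the protocol with $\eps/15$ in place of $\eps$ proves Theorem~\ref{thm:multi}. For $k=2$ we have $\alpha=5/6$, which proves Theorem~\ref{thm:main}.
\end{proof}

\section{From Expectation to High Probability}\label{sec:whp}

Given $E_s$ and $H$, the variable $Z$ depends only on who owns the edges of $M$. There are at most $\mu(G)$ such edges, so bounded differences suffice.

\begin{lemma}\label{lem:whp}
With probability at least $1-2n^{-2}$, Protocol 1 outputs a matching of size at least $(\alpha-10\eps)\mu(G)$.
\end{lemma}

\begin{proof}
The endpoints of $M^*$ cover all edges of $G$, so $|E|\le2n\mu(G)$. If $\mu(G)\le\tau$, then every party passes on all its edges, and Bob finds a maximum matching. So assume that $\mu(G)>\tau$. We apply Proposition~\ref{prp:mcd} twice with $m=\mu(G)$ and $t=\eps\mu(G)$. Each application fails with probability at most $\exp(-2\eps^2\mu(G))\le n^{-2}$.

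First, $|M|$ is a sum of $\mu(G)$ independent bits, and its mean is at least $(1-\eps)\mu(G)$. Hence $|M|\ge(1-2\eps)\mu(G)$, except with probability $n^{-2}$.

Second, condition on any $E_s$ and $H$ for which this holds. Then $Z$ is a function of the $|M|\le\mu(G)$ independent bits that specify $B$. Flipping one bit adds or removes at most one edge, so it changes $Z$ by at most $1$. By \eqref{eq:expect}, except with probability $n^{-2}$,
\[
Z\ \ge\ \alpha|M|-8\eps\,\mu(G)\ \ge\ (\alpha-10\eps)\,\mu(G).\qedhere
\]
\end{proof}

Multiplying $\tau$ and $K$ by a constant $c\ge1$ lowers the total failure probability to $3n^{-2c}$.

\begin{thebibliography}{99}

\bibitem{ABBMS19}
S.~Assadi, M.~Bateni, A.~Bernstein, V.~Mirrokni, and C.~Stein.
Coresets meet EDCS: Algorithms for matching and vertex cover on massive graphs.
In \emph{SODA}, 2019. arXiv:1711.03076.

\bibitem{AB21a}
S.~Assadi and S.~Behnezhad.
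Beating two-thirds for random-order streaming matching.
In \emph{ICALP}, 2021. arXiv:2102.07011.

\bibitem{AB21b}
S.~Assadi and S.~Behnezhad.
On the robust communication complexity of bipartite matching.
In \emph{APPROX/RANDOM}, 2021.

\bibitem{AB19}
S.~Assadi and A.~Bernstein.
Towards a unified theory of sparsification for matching problems.
In \emph{SOSA}, 2019. arXiv:1811.02009.

\bibitem{AzB23}
A.~Azarmehr and S.~Behnezhad.
Robust communication complexity of matching: EDCS achieves 5/6 approximation.
In \emph{ICALP}, 2023. arXiv:2305.01070.

\bibitem{Ber20}
A.~Bernstein.
Improved bounds for matching in random-order streams.
In \emph{ICALP}, 2020. arXiv:2005.00417.

\bibitem{BS15}
A.~Bernstein and C.~Stein.
Fully dynamic matching in bipartite graphs.
In \emph{ICALP}, 2015.

\bibitem{BS16}
A.~Bernstein and C.~Stein.
Faster fully dynamic matchings with small approximation ratios.
In \emph{SODA}, 2016.

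\bibitem{CCM08}
A.~Chakrabarti, G.~Cormode, and A.~McGregor.
Robust lower bounds for communication and stream computation.
In \emph{STOC}, 2008.

\bibitem{CDDK25}
G.~Cipriani Huete, A.~Diddapur, P.~Dvo\v{r}\'ak, and C.~Konrad.
Semi-robust communication complexity of maximum matching.
arXiv:2512.10532, 2025.

\bibitem{FHM26}
A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi.
Maximum-weight matching in random-order streams: A one-pass $(1-\epsilon)$-approximation.
arXiv:2611.17248, version of December 2026.

\bibitem{GKK12}
A.~Goel, M.~Kapralov, and S.~Khanna.
On the communication and streaming complexity of maximum bipartite matching.
In \emph{SODA}, 2012.

\bibitem{HW24}
D.~Hashemi and W.~Wrzos-Kaminska.
Weighted matching in the random-order streaming and robust communication models.
arXiv:2408.15434, 2024.

\bibitem{Kon31}
D.~K\"onig.
Gr\'afok \'es m\'atrixok.
\emph{Matematikai \'es Fizikai Lapok}, 38:116--119, 1931.

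\bibitem{LMSV11}
S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: A method for solving graph problems in MapReduce.
In \emph{SPAA}, 2011.

\bibitem{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\end{thebibliography}

\end{document}
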